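# A sharp a priori test for exact conic relaxation of optimal power flow on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan, Li, Topcu and Low proved that the second-order cone relaxation of radial optimal power flow is exact under a sufficient condition C1, once the upper voltage limits have been tightened. We replace C1 by a test consisting of one small convex program per line. The test is necessary and sufficient for robust exactness over all instances obeying given line-by-line flow bounds. It is implied by C1, by the 2015 refinement of C1, and by the shunt-free case of the 2026 conditions of Liu and Paolone. We also derive a closed-form criterion with an optimal constant, and two conditions under which the voltage limits need no tightening and may bind.

## 1. The problem and previous results

The network is a tree with root $0$ and other buses $1,\dots,n$. Line $i$ joins bus $i$ to its parent $i^-$. It has impedance $z_i=r_i+\mathrm ix_i$, with $r_i,x_i>0$, and angle $\theta_i=\arg z_i$. Write $h\to i$ if $h^-=i$. Write $i\preceq j$ if line $i$ is on the path from bus $j$ to the root, and $i\prec j$ if also $i\ne j$. A *feeder* is a line at the root together with everything below it. **When discussing one line $m$, we label the buses on its path $0,1,\dots,m$.** Put $\langle a,b\rangle=\operatorname{Re}(\bar ab)$.

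We use the branch-flow form of [1, Appendix A]. A point $\omega$ consists of injections $s_i=p_i+\mathrm iq_i$, flows $S_i$, squared currents $\ell_i$ and squared voltages $v_i$, with $v_0>0$ fixed. With $S_0:=0$, the constraints are

$$S_i=s_i+\sum_{h\to i}(S_h-z_h\ell_h)\quad(i\ge0),\qquad v_i-v_{i^-}=2\langle z_i,S_i\rangle-|z_i|^2\ell_i\quad(i\ge1),\tag{1}$$

$$\ell_i\ge |S_i|^2/v_i\quad(i\ge1).\tag{2}$$

A line is *tight* if (2) is an equality. A point is tight if all its lines are.

For $s=(s_1,\dots,s_n)$, put $\hat S_i(s)=\sum_{j\succeq i}s_j$ and $\hat v_i(s)=v_0+2\sum_{k\preceq i}\langle z_k,\hat S_k(s)\rangle$. Solving (1) gives

$$S_i=\hat S_i(s)-\sum_{j\succ i}z_j\ell_j,\qquad v=\hat v(s)-D\ell,\qquad p_0=\sum_{j\ge1}(r_j\ell_j-p_j),\tag{3}$$

where $D_{ij}=|z_j|^2\mathbf 1[j\preceq i]+2\sum_{k\preceq i,\,k\prec j}\langle z_k,z_j\rangle$. Thus $D\ge0$, $D_{ii}\ge|z_i|^2$, and $D_{ij}>0$ within a feeder.

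Two relaxations minimize $\sum_{i\ge0}f_i(p_i)$, with $f_0$ strictly increasing. Both impose (1), (2), $s_i\in\mathcal S_i$ and $v_i\ge\underline v_i>0$. The sets $\mathcal S_i$ are arbitrary.

- **SOCP** adds the true limits $v_i\le\overline v_i$.
- **SOCP-m** adds the tightened limits $\hat v_i(s)\le\overline v_i$.

The nonconvex problems **OPF** and **OPF-m** also require tightness. A relaxation is *exact* if all its optimal points are tight.

### Previous results

The main theorem of [1] says that SOCP-m is exact under a condition C1. The same authors [2] weakened C1 as follows. Suppose $s\le\overline s$ in real and imaginary parts, and put

$$c_k=\frac{(\operatorname{Re}\hat S_k(\overline s))^++\mathrm i(\operatorname{Im}\hat S_k(\overline s))^+}{\underline v_k},\qquad A_kw=w-2\langle c_k,w\rangle z_k .$$

Then SOCP-m is exact under the condition

> **(G)** For every line $m$ and $1\le t\le m$, the number $A_t\cdots A_{m-1}z_m$ has positive real and imaginary parts.

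C1 implies (G) by [1, Lemma 7]. Huang et al. [4] obtain exactness by restricting the direction of reverse flow; see also [5].

Nick et al. [6] treat a more constrained problem with shunts and current limits. Liu and Paolone [7] weaken their conditions. Take one feeder without shunts, with positive bounds $|\operatorname{Re}S_i|/v_i\le\alpha_i$ and $|\operatorname{Im}S_i|/v_i\le\beta_i$. Set

$$E_{ij}=2(\alpha_ir_j+\beta_ix_j)\mathbf 1[i\preceq j]+(\alpha_i^2+\beta_i^2)D_{ij}.$$

The conditions of [7] then read

> **(LP)** $R_E=\sum_{k\ge1}E^k$ converges, $DR_E\le D$, and $r^{\mathsf T}R_E<r^{\mathsf T}$.

Dai [8] combines regional certificates that are evaluated at a KKT point of OPF. Another family of results allows upper voltage limits to bind, but removes lower bounds on injections [9]. All these conditions are sufficient only.

## 2. New results

Let $K=\prod_iK_i$, where each $K_i\subseteq\mathbb C$ is closed, convex and contains $0$. Call $K$ an *envelope* of an instance if $S_i/v_i\in K_i$ for all $i$ at every feasible point. The boxes in (LP) are one example. By (3), two envelopes can be read directly from the data:

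- the quadrants $K_i=\{a:a\le c_i\text{ componentwise}\}$, for either relaxation;
- the discs $K_i=\{a:|z_i|^2|a|^2\le\overline v_i/\underline v_i-1\}$, for SOCP-m, because $|z_i|^2\ell_i\le\overline v_i-v_i$.

Envelopes may be intersected. Let $K^\varepsilon$ be the product of the closed $\varepsilon$-neighbourhoods of the $K_i$.

**The test.** For a line $m$, let $\rho_m(K)$ be the infimum of $\langle\psi_{m-1},z_m\rangle$ over real $\psi_0,\gamma_k,\lambda_k$ and complex $\psi_k,y_k$, for $1\le k<m$, subject to

$$\begin{gathered}
\psi_0\ge0,\qquad \gamma_1\ge\dots\ge\gamma_m:=0,\qquad \psi_0+\gamma_1=1,\\
\lambda_k=\langle\psi_{k-1}+\gamma_kz_k,z_k\rangle\ge0,\qquad \psi_k=\psi_{k-1}+2\gamma_kz_k-2y_k,\\
y_k\in\lambda_kK_k,\qquad |y_k|^2\le\lambda_k(\gamma_k-\gamma_{k+1}).
\end{gathered}\tag{4}$$

This is a convex program with $O(m)$ variables. It is a second-order cone program when each $K_k$ is a finite intersection of half-planes and discs. Our condition is

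> **(R)** $\rho_m(K)>0$ for every line $m$.

**Theorem 1 (sharp test).** Fix the tree, the impedances and $v_0$.

**(a)** If (R) holds, every instance of SOCP-m with envelope $K$ is exact.

**(b)** Let $K$ be compact, with $1/\bar z_i\notin K_i$ for all $i$. Then (R) holds **if and only if** there is $\varepsilon>0$ such that every instance of SOCP-m with envelope $K^\varepsilon$ is exact. If (R) fails, then for every $\varepsilon>0$ some instance with envelope $K^\varepsilon$, fixed injections and cost $p_0$ has a strict gap: SOCP-m attains a value below that of OPF-m (taken as $+\infty$ if infeasible).

**(c)** Suppose $\underline v_i\le v_0\le\overline v_i$ for all $i$. Consider OPF-m with each $\mathcal S_i$ enlarged to $[0,1]\mathcal S_i$. Suppose each of its feasible points has $(S_i/v_i)_i\in K$ for some $K$ satisfying (R), possibly depending on the point. Then the original SOCP-m is exact.

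The value excluded in (b) is unphysical: on a tight line it means $v_{i^-}=0$. Part (b) shows that any sufficient condition based only on the impedances and such an envelope, and stable under slightly enlarging it, implies (R). Part (c) says that the flow bounds need only be known for physical load flows.

There is also an explicit version of the test. Let $H_k(w)=\sup_{a\in K_k}\langle a,w\rangle$. For each line $m$ define

$$w_m=0,\quad w_{m-1}=z_m,\quad w_{k-1}=w_k-2H_k(w_k)z_k\ \ (1\le k<m),\qquad \Gamma_t=\sum_{k=1}^t\langle z_k,w_k+w_{k-1}\rangle .$$

> **(W)** For every line $m$, these quantities are finite, $\operatorname{Re}w_0>0$, and $\Gamma_1,\dots,\Gamma_m>0$.

**Theorem 2 (comparison).**

**(a)** (W) implies (R).

**(b)** (G), and hence C1, implies (W) for the quadrant envelope. (LP) implies (R) for the box envelope.

**(c)** The improvement over (G) is unbounded. Take a tree of depth two with $0\le\theta_1-\theta_2\le60^\circ$ on every path $0,1,2$. Suppose $\overline v_i<1.25\,\underline v_i$, as for the usual $\pm5\%$ band. Then SOCP-m is exact for *all* injection sets. In contrast, (G) requires $\operatorname{Re}\hat S_1(\overline s)<\underline v_1x_2/(2x_1r_2)$, a bound that tends to $0$ with $x_2/r_2$.

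**Theorem 3 (optimal closed form).** Suppose all $\theta_i\in[\theta_-,\theta_+]\subset(0,\pi/2)$, and put

$$\kappa=\frac{\tan\big((\theta_+-\theta_-)/2\big)}{\tan(\pi/4-\theta_-/2)}<1 .$$

Let $K_i=\{a:|z_i||a|\le\tau_i\}$ with $0\le\tau_i<1/2$. Then (R) holds if

$$\prod_{k\prec m}(1-2\tau_k)>\kappa\qquad\text{for every line }m.\tag{5}$$

If $\theta_-<\theta_+$, the constant is optimal. For each $\kappa'<\kappa$, some instance with angles in $[\theta_-,\theta_+]$ has a strict gap and a disc envelope satisfying (5) with $\kappa'$.

At a tight point with voltage phasors $V_i$, we have $|z_i||S_i|/v_i=|V_i-V_{i^-}|/|V_i|$. The three $r/x$ ranges in [1, Table IV] give $\kappa\approx0.69,\ 0.72,\ 0.65$. In the setting of Theorem 1(c), any network with one of these ranges is therefore exact if the relative phasor drops always sum to at most $0.13$ along each path from the root.

**Theorem 4 (no tightening).** The unmodified SOCP is exact in each of the following cases.

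**(a) Reactive reserve.** The $\mathcal S_i$ are convex. There are $\delta,L>0$ such that, for every feasible point, some feasible point with the same $p_1,\dots,p_n$ has $v_i\le\overline v_i-\delta$ for all $i$ and $\sum r_i\ell_i\le L$. For some envelope of SOCP, (W) holds and every line $m$ satisfies

$$L\max_{t\le m}\Gamma_t<\delta\operatorname{Re}w_0 .$$

**(b) Uniform lines with curtailment.** All lines have $z_i=|z_i|\zeta$ for one $\zeta$. All $\overline v_i$ equal one value $\overline v\ge v_0$. Every $f_i$ is strictly increasing, and

$$s\in\mathcal S_i,\quad 0\le t\le\langle s,\zeta\rangle\quad\Longrightarrow\quad s-t\zeta\in\mathcal S_i.\tag{6}$$

Condition (6) allows fixed loads and generation of any size. It holds for any set of loads $s\le0$, for a disc centred at $0$, and for an inverter $\{0\le p\le\overline p,\ q\le0,\ |s|\le s^{\max}\}$. It also holds for the sum of either device and a load.

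**Example.** The counterexample in [1] has one line with $z=0.1+0.2\mathrm i$, $v_0=1$, $0.9\le v\le1.1$, $p\in[0,1]$, $q=0$, and cost $p_0+1$. Allow instead $q\in[-0.3,0]$. The points $s=p(1-0.3\mathrm i)$, $\ell=1.1p$, $v=1+0.025p$ give $\delta=0.075$ and $L=0.11$. Since $L|z|^2=0.0055<0.0075=\delta r$, Theorem 4(a) shows that SOCP is exact.

Here the upper limit binds. Feasible points have $p_0\ge-p+p^2/11\ge-10/11$. The point $s=1$, $\ell=0.87$, $v=1.1565$ violates only the upper limit and has $p_0=-0.913<-10/11$. By convexity every optimum has $v=1.1$. Hence $\hat v>1.1$ there, and SOCP-m excludes the true optimum.

## 3. Multipliers

Proving exactness through positivity of the cone multipliers goes back to [3] and is also used in [8]. The new step is that the substitution $y_i=\lambda_iS_i/v_i$ makes the multipliers of *all* operating points in an envelope a convex set. This gives both the test and its converse.

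With $s$ fixed, the feeders decouple, and an optimal point minimizes the real power drawn by each. Condition (R) also separates by feeder. So in Sections 3 and 4 we assume a single feeder, with top line $1$. A counterexample on one feeder extends to the whole tree by setting $s_i=0$ and $\underline v_i=\overline v_i=v_0$ elsewhere, which forces zero flow there.

For $a\in\mathbb C^n$, consider the equations

$$\begin{aligned}
\lambda_i&=\langle\psi_{i^-}+\gamma_iz_i,z_i\rangle,\\
\psi_i&=\psi_{i^-}+2\gamma_iz_i-2\lambda_ia_i,\\
\mu_i&=\gamma_i-\sum_{h\to i}\gamma_h-\lambda_i|a_i|^2 ,
\end{aligned}\tag{7}$$

with $\psi_0,\gamma,\lambda,\mu$ real. Each $\xi=(\psi_0,\lambda)\in\mathbb R^{n+1}$ determines a unique solution: compute $\gamma_i$ and $\psi_i$ from the root down, then $\mu$. The solution is linear in $\xi$ and continuous in $(a,\xi)$. Call $\xi$ a *multiplier at $a$* if $\xi\ge0$, $\xi\ne0$ and $\mu\ge0$.

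**Lemma 1.** Suppose $\omega$ minimizes $p_0$ subject to (1), (2) and $v\ge\underline v$, with $s$ fixed. Then some multiplier at $a=(S_i/v_i)_i$ has $\lambda_i=0$ on every line that is not tight.

*Proof.* Apply the Fritz John conditions, which need no constraint qualification, with Lagrangian

$$\begin{aligned}
&\psi_0\operatorname{Re}(z_1\ell_1-S_1)+\sum_{i\ge1}\Big\langle\psi_i,\ S_i-s_i-\sum_{h\to i}(S_h-z_h\ell_h)\Big\rangle\\
&+\sum_{i\ge1}\Big[\gamma_i\big(v_i-v_{i^-}-2\langle z_i,S_i\rangle+|z_i|^2\ell_i\big)+\lambda_i\big(|S_i|^2/v_i-\ell_i\big)+\mu_i(\underline v_i-v_i)\Big].
\end{aligned}$$

They give $\psi_0,\lambda,\mu\ge0$ and complementary slackness. Stationarity in $\ell_i,S_i,v_i$ is (7). If $\xi$ were zero, all the coefficients would vanish, which is excluded. ∎

**Lemma 2.** If $\rho_m(K)>0$, every multiplier at every $a\in K$ has $\lambda_m>0$.

*Proof.* Working up from the leaves, (7) gives $\gamma_i\ge\sum_{h\to i}\gamma_h+\lambda_i|a_i|^2\ge0$. If $\psi_0=\gamma_1=0$, then all $\gamma_i$ and $\lambda_ia_i$ vanish. Then $\psi=0$ and $\lambda=0$, a contradiction. So we may scale to $\psi_0+\gamma_1=1$, and $\lambda_1=\psi_0r_1+\gamma_1|z_1|^2>0$.

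For $m\ge2$, restrict to the path, put $y_k=\lambda_ka_k$, and replace $\gamma_m$ by $0$. The result is feasible for (4), so $\lambda_m\ge\langle\psi_{m-1},z_m\rangle\ge\rho_m(K)$. ∎

Define

$$g_i(\omega)=\ell_i-2\langle a_i,S_i\rangle+|a_i|^2v_i .$$

For $v_i>0$, this equals $(\ell_i-|S_i|^2/v_i)+|S_i-a_iv_i|^2/v_i$. So under (2) we have $g_i\ge0$, with equality exactly when $S_i=a_iv_i$ and $\ell_i=|a_i|^2v_i$.

**Lemma 3.** For any solution of (7), the quantity

$$\psi_0p_0-\sum_i\lambda_ig_i(\omega)-\sum_i\mu_iv_i$$

is the same at all points satisfying (1) with a given $s$.

*Proof.* Use the first equation of (1), then (7), then the second equation of (1) and the formula for $\mu$:

$$\begin{aligned}
\sum_{i\ge0}\langle\psi_i,s_i\rangle
&=\sum_{i\ge1}\big[\langle\psi_i-\psi_{i^-},S_i\rangle+\langle\psi_{i^-},z_i\rangle\ell_i\big]\\
&=\sum_{i\ge1}\big[\lambda_i(\ell_i-2\langle a_i,S_i\rangle)+\gamma_i(2\langle z_i,S_i\rangle-|z_i|^2\ell_i)\big]\\
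&=\sum_{i\ge1}(\lambda_ig_i+\mu_iv_i)-\gamma_1v_0 .
\end{aligned}$$

On the left, only the term $\psi_0p_0$ can vary when $s$ is fixed. ∎

## 4. Proof of Theorem 1

### Part (a)

The tightened limits involve only $s$, and $f_0$ is strictly increasing. So Lemma 1 applies to every optimal point. Lemma 2 gives $\lambda>0$, and hence every line is tight.

### Part (b)

For compact $K$, the variables in (4) are bounded: first $\psi_0,\gamma_k\in[0,1]$, then $\lambda_1,y_1,\psi_1,\lambda_2,\dots$ in turn. The bounds are uniform over the sets $K^\varepsilon$ and $cK$ with $\varepsilon,c\in[0,1]$. The constraints are closed jointly in the variables and the parameter. Hence the set of $\varepsilon$, or of $c$, for which (R) fails is closed.

In particular, (R) for $K$ implies (R) for some $K^\varepsilon$ with $\varepsilon>0$, and part (a) applies. The converse needs a lemma.

**Lemma 4.** Suppose $K$ is compact and (R) fails. Then there are a line $m\ge2$, a point $a\in K$ vanishing outside $U=\{1,\dots,m-1\}$, and multipliers $\xi,\xi'$ at $a$, such that

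$$\lambda_m=0,\qquad\psi_0'=0,\qquad\lambda_k>0\ \text{ and }\ \lambda_k'>0\quad(k\in U).$$

*Proof.* Let $c\in[0,1]$ be least such that (R) fails for $cK$. For the envelope $\{0\}$, the objective of (4) is $\psi_0r_m+2\sum_{k<m}\gamma_k\langle z_k,z_m\rangle>0$. So $c>0$. Replacing $K$ by its subset $cK$, we may assume that (R) fails for $K$ but holds for $c'K$ whenever $0\le c'<1$.

Choose $m$ nearest the root with $\rho_m(K)\le0$. Since $\rho_1=r_1$, we have $m\ge2$. Take a minimizer of (4). It has $\lambda_1>0$, and truncating it shows that $\lambda_k\ge\rho_k(K)>0$ for $2\le k<m$.

Put $a_k=y_k/\lambda_k$ on $U$. Outside $U$ put $a_i=y_i=\gamma_i=0$, and extend $\psi,\lambda,\mu$ by (7). Then $\mu\ge0$ and $\lambda_m\le0$. We must still show that $\lambda\ge0$ outside $U$.

For $t\in[0,1]$, set

$$(\psi,\gamma,\lambda,y)(t)=t\,(\psi,\gamma,\lambda,y)+(1-t)(\mathbf 1,0,r,0).$$

This solves (7) at the point $a(t)$ that vanishes outside $U$ and has

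$$a_k(t)=\frac{t\lambda_k}{t\lambda_k+(1-t)r_k}\,a_k\qquad(k\in U).$$

Convexity of $|y|^2/\lambda$ gives $\mu(t)\ge0$. For $t<1$ we have $\psi_0(t)>0$ and $a(t)\in c'K$ for some $c'<1$.

Now $\lambda(0)=r>0$. If an entry of $\lambda(t)$ first vanished at some $t<1$, then $\xi(t)$ would be a multiplier contradicting Lemma 2. So $\lambda(t)>0$ for all $t<1$. It follows that $\xi=\xi(1)$ is a multiplier at $a$ with $\lambda_m=0$.

To find $\xi'$, fix $t<1$. Let $P$ be the set of multipliers at $a(t)$ in the $n$-dimensional hyperplane $\psi_0+\sum\lambda_i=1$. It is nonempty and bounded, and $\lambda>0$ throughout $P$ by Lemma 2.

Suppose also that $\psi_0>0$ throughout $P$. Then $P$ is the whole set $\{\mu\ge0\}$ in that hyperplane. Indeed, a segment from $P$ to a point of this set outside $P$ would meet a point of $P$ with a zero coordinate. But a nonempty polyhedron defined by $n$ inequalities in dimension $n\ge1$ is unbounded, a contradiction.

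So $P$ contains a point with $\psi_0=0$. Let $t\uparrow1$. Since $a(t)\to a$, a subsequential limit of these points is a multiplier $\xi'$ at $a$ with $\psi_0'=0$. Lemma 2 gives $\lambda_k'>0$ on $U$. ∎

**The instance.** Take $m,a,\xi,\xi'$ from Lemma 4. For $\sigma\ge0$ define a point $\omega^\sigma$ as follows. On $U$, put

$$v_k=v_{k-1}/|1-\bar z_ka_k|^2,\qquad S_k=a_kv_k,\qquad \ell_k=|a_k|^2v_k.\tag{8}$$

The denominator is nonzero by hypothesis, and (8) satisfies the voltage equation in (1). Outside $U$ put $S_i=\ell_i=0$, except that $\ell_m=\sigma$. Define the remaining voltages and all injections by (1). Then

$$s_i^\sigma=0\quad(i\notin U,\ i\ge1),\qquad s^\sigma_{m-1}=S^\sigma_{m-1}+\sigma z_m.\tag{9}$$

For small $\sigma$ we have $v^\sigma>0$. Let $I_\sigma$ be the instance with $\mathcal S_i=\{s_i^\sigma\}$, $\underline v=v^\sigma$, $\overline v=\hat v(s^\sigma)$ and cost $p_0$. Its relaxed feasible set contains $\omega^\sigma$. These sets are compact and uniformly bounded for small $\sigma$, because $0\le|z_i|^2\ell_i\le\overline v_i-\underline v_i$.

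We use two facts. First, $g_i(\omega^\sigma)=0$ for $i\ne m$, and $g_m(\omega^\sigma)=\sigma$. Second, a feasible point with $g_k=0$ for all $k\in U$ satisfies (8), and so agrees with $\omega^\sigma$ on $U$.

**The gap.** Let $\sigma>0$, and suppose $\omega$ is tight and feasible with $p_0\le p_0^\sigma$. Since $\lambda_m=0$, Lemma 3 gives

$$0\ge\psi_0(p_0-p_0^\sigma)=\sum_i\lambda_ig_i(\omega)+\sum_i\mu_i(v_i-v_i^\sigma).$$

Every term on the right is nonnegative, so $g_k(\omega)=0$ on $U$. By (9), $S_{m-1}=s^\sigma_{m-1}-\sigma z_m$.

On the other hand, $\omega$ is tight and has zero injections outside $U$. Induction from the leaves gives $S_i=\ell_i=0$ outside $U$, so $S_{m-1}=s^\sigma_{m-1}$. This is a contradiction. The tight feasible points form a compact set, so the gap is strict.

**The envelope.** Let $\omega$ be feasible for the relaxation of $I_0$. Lemma 3 applied to $\xi'$ gives

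$$0=\sum_i\lambda_i'g_i(\omega)+\sum_i\mu_i'(v_i-v_i^0).$$

So $\omega$ agrees with $\omega^0$ on $U$. The formula for $S_1$ in (3) then gives $\sum_{i\notin U}r_i\ell_i=0$, whence $\omega=\omega^0$.

As $\sigma\to0$, every limit of feasible points of $I_\sigma$ is feasible for $I_0$, and so equals $\omega^0$. By uniform boundedness, for small $\sigma$ every feasible point has $|S_i/v_i-a_i|\le\varepsilon$ for all $i$. Thus $K^\varepsilon$ is an envelope of $I_\sigma$. This proves (b).

### Part (c)

Let $\mathcal G$ be the set of $a$ at which no multiplier has a zero entry $\lambda_i$. Multipliers can be normalized to lie in a compact simplex, so $\mathcal G$ is open. By Lemma 2, it contains every $K$ satisfying (R).

Let $\omega^*$ be optimal for SOCP-m, with injections $s$. For $t\in[0,1]$, let $X_t$ be the set of points satisfying (1), (2) and $v\ge\underline v$ with injections $ts$. The set $\{(t,\omega):\omega\in X_t\}$ is compact and convex. It contains $(1,\omega^*)$ and $(0,\omega^\flat)$, where $\omega^\flat$ has zero flows and $v_i=v_0$ for all $i$.

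The function $t\mapsto\min_{X_t}p_0$ is therefore finite, convex and lower semicontinuous on $[0,1]$, hence continuous. So the set

$$O=\{(t,\omega):\omega\text{ minimizes }p_0\text{ on }X_t\}$$

is compact. Its fibres over $[0,1]$ are nonempty and convex, so $O$ is connected.

A tight point of $O$ is feasible for the enlarged OPF-m, since $\hat v(ts)=(1-t)v_0+t\hat v(s)\le\overline v$. (Any other feeders can be given zero injections and flows.) It therefore has $(S_i/v_i)_i\in\mathcal G$. Conversely, a point of $O$ with $(S_i/v_i)_i\in\mathcal G$ is tight by Lemma 1.

The tight points thus form an open and closed subset of $O$ containing $(0,\omega^\flat)$. Hence $\omega^*$ is tight. ∎

## 5. Proof of Theorem 2

**(a)** Suppose that, for $k<m$, the two equations in the second row of (4) hold, with $\lambda_k\ge0$ and $y_k\in\lambda_kK_k$. Allow $\gamma_1,\dots,\gamma_m$ to be arbitrary real numbers. Then

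$$\begin{aligned}
\langle\psi_k,w_k\rangle&\ge\langle\psi_{k-1},w_k\rangle+2\gamma_k\langle z_k,w_k\rangle-2\lambda_kH_k(w_k)\\
&=\langle\psi_{k-1},w_{k-1}\rangle+\gamma_k\langle z_k,w_k+w_{k-1}\rangle .
\end{aligned}$$

Sum over $k<m$, add $\gamma_m|z_m|^2$, and sum by parts with $\gamma_{m+1}:=0$. This gives

$$\langle\psi_{m-1}+\gamma_mz_m,z_m\rangle\ \ge\ \psi_0\operatorname{Re}w_0+\sum_{t=1}^m(\gamma_t-\gamma_{t+1})\Gamma_t.\tag{10}$$

Under (4), $\gamma_m=0$ and the right side is a convex combination of $\operatorname{Re}w_0,\Gamma_1,\dots,\Gamma_m$. So (W) implies (R).

**(b)** For the quadrant envelope, $H_k(w)=\langle c_k,w\rangle$ whenever $w$ has positive real and imaginary parts. Under (G), induction gives $w_{k-1}=A_kw_k$, with $w_0,\dots,w_{m-1}$ in the open positive quadrant. Hence (W) holds.

Now assume (LP), and let $\xi$ be a multiplier at a point $a$ of the box envelope. Differentiating Lemma 3 with respect to $\ell$, using (3), gives

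$$\lambda=b+J^{\mathsf T}\lambda,\qquad b=\psi_0r+D^{\mathsf T}\mu,\qquad J_{ij}=|a_i|^2D_{ij}-2\langle a_i,z_j\rangle\mathbf 1[i\prec j].$$

Entrywise, $|J|\le E-\Delta$, where $\Delta=\operatorname{diag}(2\alpha_ir_i+2\beta_ix_i)$. So $\sum_{k\ge1}|J|^k\le R_E-\Delta$ and $\lambda=\sum_{k\ge0}(J^{\mathsf T})^kb$.

Since $\xi\ne0$, it follows that $(\psi_0,\mu)\ne0$, and therefore $b>0$. By (LP), $R_E^{\mathsf T}b\le b$. Thus

$$\lambda\ge b-(R_E-\Delta)^{\mathsf T}b\ge\Delta b>0 .$$

No multiplier has a zero entry $\lambda_m$, so (R) holds by Lemma 4.

**(c)** Use the disc envelope, with $\tau=(\overline v_1/\underline v_1-1)^{1/2}<1/2$. Lines at the root satisfy (W) trivially. For a line at depth two,

$$\operatorname{Re}w_0=|z_2|(\cos\theta_2-2\tau\cos\theta_1)>0,\qquad \Gamma_2>\Gamma_1=2|z_1||z_2|\big(\cos(\theta_1-\theta_2)-\tau\big)>0 .$$

So SOCP-m is exact. The stated requirement of (G) follows from $\operatorname{Im}(A_1z_2)>0$. ∎

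**Remark.** Directional restrictions of the kind used in [4, 5] fit the same scheme. Suppose $\langle\hat S_k(s),z_m\rangle\le0$ for all feasible $s$ and all $k\prec m$. By (3), the sets $K_k=\{a:\langle a,z_m\rangle\le0\text{ for all }m\succ k\}$ form an envelope. Then $w_k=z_m$ for all $k<m$, and (W) holds.

## 6. Proof of Theorem 3

**Sufficiency.** We verify (W). For discs the recursion is $w_{k-1}=w_k-2\tau_k|w_k|e^{\mathrm i\theta_k}$. If $\theta_-=\theta_+$, every $w_k$ with $k<m$ is a positive multiple of $z_m$, and we are done.

Otherwise, for $w$ with argument $\varphi$, put $\chi=\max(\varphi-\theta_-,\theta_+-\varphi)>0$. At $w_{m-1}=z_m$ we have $\chi\le\theta_+-\theta_-$.

Join $w_k$ to $w_{k-1}$ by $w(t)=w_k-t|w_k|e^{\mathrm i\theta_k}$, for $0\le t\le2\tau_k$. Then $|w(t)|\ge(1-t)|w_k|$ and $|\varphi-\theta_k|\le\chi$. As long as $\chi\le\pi/2$, we have almost everywhere

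$$|\chi'|\le|\varphi'|=\frac{|w_k|\,|\sin(\varphi-\theta_k)|}{|w(t)|}\le\frac{\sin\chi}{1-t}.$$

So $(1-t)\tan(\chi/2)$ is nonincreasing. Along the concatenated segments, (5) gives

$$\tan\frac\chi2\le\frac{\tan((\theta_+-\theta_-)/2)}{\prod_{k<m}(1-2\tau_k)}<\tan\Big(\frac\pi4-\frac{\theta_-}2\Big).$$

Thus $\chi$ stays below $\pi/2-\theta_-$, and in particular never reaches $\pi/2$. Hence $|\varphi|<\pi/2$ and $|\varphi-\theta_j|<\pi/2$ for every $j$. So $\operatorname{Re}w_0>0$, and every term of every $\Gamma_t$ is positive.

**Optimality.** Choose $T$ with $\kappa'<e^{-2T}<\kappa$. Put $\zeta=e^{\mathrm i\theta_-}$. Take a path with $z_k=2^k\zeta$ for $k\le N$, followed by a line $m=N+1$ with $z_m=e^{\mathrm i\theta_+}$. Let all $\tau_k$ equal $\tau=T/N$.

Starting from $\psi_0=1$, define for $k\le N$

$$\gamma_k=\frac{4\tau^2}{|z_k|},\qquad \Lambda_k=\langle\psi_{k-1},\zeta\rangle+4\tau^2,\qquad \lambda_k=|z_k|\Lambda_k,\qquad y_k=\mathrm i\tau\Lambda_k\frac{\psi_{k-1}}{|\psi_{k-1}|},$$

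and define $\psi_k$ by (4). Up to $O(\tau^2)$ per step, this is Euler's method with step $\tau$ for

$$\dot\psi=-2\mathrm i\langle\psi,\zeta\rangle\psi/|\psi|,\qquad\psi(0)=1.$$

The solution is $\psi(t)=e^{\mathrm i(\theta_--\pi/2+\chi(t))}$, where $\dot\chi=-2\sin\chi$. Explicitly,

$$\tan(\chi(t)/2)=e^{-2t}\tan(\pi/4-\theta_-/2).$$

It has $\langle\psi(t),\zeta\rangle=\sin\chi(t)\in(0,1]$. Since $e^{-2T}<\kappa$, we have $\chi(T)<\theta_+-\theta_-$, and so

$$\langle\psi(T),z_m\rangle=\sin\big(\chi(T)-\theta_++\theta_-\big)<0.$$

The vector field is smooth near the unit circle, so the iterates converge uniformly as $N\to\infty$. For large $N$ we therefore have $0<\Lambda_k\le2$ and $\langle\psi_N,z_m\rangle<0$. Also $y_k\in\lambda_kK_k$, and

$$|y_k|^2/\lambda_k=\tau^2\Lambda_k/|z_k|\le\gamma_k/2\le\gamma_k-\gamma_{k+1}.$$

After scaling to $\psi_0+\gamma_1=1$, this is a feasible point of (4) with negative objective. So (R) fails, although $(1-2\tau)^N\to e^{-2T}>\kappa'$. Theorem 1(b), with $\varepsilon$ small, supplies the instance. ∎

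## 7. Proof of Theorem 4

**(a)** We combine (10) with a standard exact-penalty argument. Let $\omega$ be optimal, let $\omega^\circ$ be the point supplied by the hypothesis, and put $M=L/\delta$. We claim that $(\omega,0)$ solves

$$\min\ p_0'+M\eta\quad\text{subject to (1), (2)},\quad s'=s,\quad\underline v_i\le v_i'\le\overline v_i+\eta,\quad\eta\ge0.$$

If $(\omega',\eta)$ is feasible here, then $(\delta\omega'+\eta\omega^\circ)/(\delta+\eta)$ is feasible for SOCP and has the same $p_1,\dots,p_n$ as $\omega$. Optimality gives $\delta(p_0'-p_0)+\eta(p_0^\circ-p_0)\ge0$. By (3), $p_0^\circ-p_0\le L$, which proves the claim.

Freeze all feeders but one and apply the Fritz John conditions as in Lemma 1. We obtain a solution of (7) at $a=(S_i/v_i)_i$, with $\psi_0,\lambda\ge0$ and $\lambda_i=0$ on lines that are not tight. Now $\mu\ge-\nu$, where $\nu\ge0$ are the coefficients of the upper limits. Stationarity in $\eta$ gives $\sum\nu_i\le M\psi_0$.

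If $\psi_0=0$, then $\nu$ and the coefficient of $\eta\ge0$ vanish. So we have a multiplier, and $\lambda>0$ by Theorem 2(a) and Lemma 2.

Suppose $\psi_0>0$, and fix a line $m$. For $t<m$ let $B_t=\{j:j\succeq t,\ j\not\succeq t+1\}$, and let $B_m=\{j:j\succeq m\}$. These sets are disjoint. Summing the last equation of (7) over $B_t$ gives $\gamma_t-\gamma_{t+1}\ge-\sum_{j\in B_t}\nu_j$, with $\gamma_{m+1}:=0$. By (10),

$$\lambda_m\ge\psi_0\Big(\operatorname{Re}w_0-M\max_t\Gamma_t\Big)>0 .$$

So every line is tight.

**(b)** We adapt the monotonicity arguments used for direct-current networks in [10] and for load flow with uniform $r/x$ in [11].

Put $W_i=v_i-\bar z_iS_i=R_i+\mathrm ib_i$. Solutions of (1) are parametrized by $(v,W)$, through

$$S_i=(v_i-W_i)/\bar z_i,\qquad |z_i|^2\ell_i=v_i+v_{i^-}-2R_i .$$

Constraint (2) becomes $R_i^2+b_i^2\le v_iv_{i^-}$. Moreover,

$$\bar\zeta S_i=(v_i-W_i)/|z_i|,\qquad \bar\zeta(z_i\ell_i-S_i)=(v_{i^-}-\overline{W_i})/|z_i|.$$

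So $\operatorname{Im}(\bar\zeta s_j)$ depends only on $b$, while

$$d_j:=\langle s_j,\zeta\rangle=\sum_{\text{lines }i\text{ at bus }j}\frac{v_j-R_i}{|z_i|}\qquad(j\ge0).$$

Fix an optimal point. For $u$ with $u_0=v_0$ and $v_j\le u_j\le\overline v$, define

$$R_i(u)=\sqrt{u_iu_{i^-}-b_i^2}\ \ge R_i,\qquad F_j(u)=\sum_{\text{lines }i\text{ at bus }j}\frac{u_j-R_i(u)}{|z_i|}.$$

The set of such $u$ with $F_j(u)\le d_j$ for all $j\ge0$ is compact and contains $v$. Choose $u$ in it maximizing $\sum u_j$.

Raising $u_j$ does not increase $F_k$ for $k\ne j$. So for each $j\ge1$, either $F_j(u)=d_j$ or $u_j=\overline v$. In the second case $F_j(u)\ge0$, because every $R_i(u)\le\overline v$.

The point with voltages $u$ and $W_i=R_i(u)+\mathrm ib_i$ has injections $s_j-t_j\zeta$, where $t_j=d_j-F_j(u)\ge0$. For $j\ge1$, either $t_j=0$ or $t_j\le d_j$. So this point is feasible by (6). Since $\operatorname{Re}\zeta>0$ and all costs are strictly increasing, optimality forces $t_j=0$ for every $j\ge0$.

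Finally, argue down from the root, where $u_0=v_0$. If $u_j=v_j$, then $t_j=0$ forces $R_i(u)=R_i$ on every line at $j$. For a child $i$ of $j$, this gives

$$u_iv_j=R_i^2+b_i^2\le v_iv_j\le u_iv_j .$$

So $u_i=v_i$, and line $i$ is tight at the original optimum. By induction every line is tight. ∎

## 8. Scope

Necessity in Theorem 1(b) concerns the class of all instances with a given envelope. An individual instance can be exact when (R) fails. We work in the model of [1], so the shunts and current limits of [6, 7] are not treated.

## References

1. L. Gan, N. Li, U. Topcu, S. H. Low, *Exact convex relaxation of optimal power flow in tree networks*, arXiv:1208.4076.
2. L. Gan, N. Li, U. Topcu, S. H. Low, *Exact convex relaxation of optimal power flow in radial networks*, IEEE Trans. Automat. Control 60 (2015); arXiv:1311.7170.
3. L. Gan, N. Li, U. Topcu, S. H. Low, *On the exactness of convex relaxation for optimal power flow in tree networks*, IEEE Conf. Decision and Control, 2012.
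4. S. Huang, Q. Wu, J. Wang, H. Zhao, *A sufficient condition on convex relaxation of AC optimal power flow in distribution networks*, IEEE Trans. Power Syst. 32 (2017).
5. M. Grangereau, W. van Ackooij, S. Gaubert, *Multi-stage stochastic alternating current optimal power flow with storage: bounding the relaxation gap*, arXiv:2109.14869.
6. M. Nick, R. Cherkaoui, J.-Y. Le Boudec, M. Paolone, *An exact convex formulation of the optimal power flow in radial distribution networks including transverse components*, IEEE Trans. Automat. Control 63 (2018); arXiv:1605.01964.
7. W. Liu, M. Paolone, *Explicit convex inner approximation of TSO-DSO flexibility regions via exact second-order cone relaxation in radial networks*, arXiv:2610.27897.
8. X. Dai, *DistFlow and its conic relaxation: regularity, monotonicity, and hybrid exactness via graph decomposition*, arXiv:2610.41220.
9. M. Farivar, S. H. Low, *Branch flow model: relaxations and convexification*, IEEE Trans. Power Syst. 28 (2013); arXiv:1204.4865.
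10. L. Gan, S. H. Low, *Optimal power flow in direct current networks*, IEEE Trans. Power Syst. 29 (2014).
11. K. Dvijotham, E. Mallada, J. W. Simpson-Porco, *High-voltage solution in radial power networks: existence, properties and equivalent algorithms*, arXiv:1706.05290.
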